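\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\AST}{\mathcal{A}_{\mathrm{ST}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}

\title{On the Frequency of Large Coefficients\\ of Some Modular Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Luca, Radziwi\l\l\ and Shparlinski proved that a multiplicative sequence obeying the Sato--Tate law at the primes satisfies $|a_n|\le(\log n)^{-1/2+o(1)}$ for almost all $n$. We give an asymptotic formula for the number of exceptions, without assuming any rate of convergence to the Sato--Tate law. For newforms without complex multiplication we count the $n\le x$ with $|a_n|>e^V$ asymptotically and unconditionally, for all $V$ from the edge of the Gaussian range up to $(1-(\log\log x)^{-2+\varepsilon})\max_{n\le x}\log|a_n|$. We also determine this maximum with its secondary terms. For example, the number of $n\le x$ with $|\tau(n)|>n^{11/2}$ is asymptotic to a constant multiple of $x(\log x)^{-0.155\ldots}(\log\log x)^{-1/2}$.
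\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

We write $\AST$ for the class of real sequences $\{a_n\}_{n\ge1}$ with three properties.
\begin{itemize}
\item The function $n\mapsto a_n$ is multiplicative, with $a_1=1$.
\item At primes, $a_p=2\cos\vartheta_p$, where the angles $\vartheta_p\in[0,\pi]$ are equidistributed for the Sato--Tate measure $d\mu=(2/\pi)\sin^2\vartheta\,d\vartheta$.
\item At prime powers, $a_{p^k}=O(p^{(k-1)/2})$.
\end{itemize}
This is the class of Luca, Radziwi\l\l\ and Shparlinski~\cite{LRS}, with the last condition slightly relaxed. We call a sequence \emph{tame} if $a_n=O_\varepsilon(n^\varepsilon)$ for all $\varepsilon>0$.

By a \emph{newform sequence} we mean the normalised Hecke eigenvalues of a holomorphic cuspidal newform $f$ of weight at least $2$, with trivial character and without complex multiplication. Such sequences satisfy $|a_{p^k}|\le k+1$ by~\cite{De}, and are tame members of $\AST$ by~\cite{BGHT}. They include $\tau(n)/n^{11/2}$, where $\tau$ is the Ramanujan function, and the normalised coefficients of non-CM elliptic curves over $\mathbb{Q}$.

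The main theorem of~\cite{LRS} states that
\begin{equation}\label{eq:LRS}
|a_n|\le(\log n)^{-1/2+o(1)}
\end{equation}
on a set of density one. Its proof shows that the exponent $-1/2+\varepsilon$ is exceeded by $O(x(\log x)^{-c\varepsilon^2})$ integers $n\le x$. The same paper has a conditional central limit theorem for $\log|a_n|$, of the kind conjectured by Elliott (see~\cite{EK}), with mean $-\frac12\log\log n$ and variance $(\frac12+\frac{\pi^2}{12})\log\log n$. For newform sequences this became unconditional through Thorner's effective Sato--Tate theorem~\cite{Th}, which rests on the work of Newton and Thorne~\cite{NT}. Elliott~\cite{El} had earlier proved a central limit theorem with weights $|a_n|^2$.

Thus the exponent in~\eqref{eq:LRS} is optimal, and what remains is to find how often, and by how much, the bound fails. The central limit theorem answers this only for thresholds that are exceeded by a positive proportion of the integers. Here we treat the larger thresholds.

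\subsection{Notation}

The letter $p$ denotes a prime, $\log_2x=\log\log x$ and $\log_3x=\log\log_2x$. Implied constants may depend on the sequence and on parameters described as fixed. Terms with $a_n=0$ are omitted from sums involving powers or logarithms of $|a_n|$. We put
$$
N^\pm(x,V)=\#\{n\le x:\pm a_n>e^V\},\qquad N=N^++N^-,
$$
and $M(x)=\max_{n\le x}\log|a_n|$. The moments
$$
h(\gamma)=\int_0^\pi|2\cos\vartheta|^\gamma d\mu
=\frac{\Gamma(\gamma+1)}{\Gamma(\gamma/2+1)\Gamma(\gamma/2+2)}
$$
form a strictly convex function with $h(0)=h(2)=1$, $h'(0)=-1/2$, $h'(2)=1/4$ and
\begin{equation}\label{eq:h}
h(\gamma)\sim\sqrt{8/\pi}\,2^\gamma\gamma^{-3/2}\qquad(\gamma\to\infty).
\end{equation}
For $v>-1/2$ define $\gamma_v>0$ and $I(v)>0$ by
$$
h'(\gamma_v)=v,\qquad I(v)=1+v\gamma_v-h(\gamma_v).
$$
Finally, let
\begin{equation}\label{eq:R}
F(\sigma,\gamma)=\sum_{n\ge1}\frac{|a_n|^\gamma}{n^\sigma},\qquad
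R(x,V)=\inf_{\sigma>1,\ \gamma>0}x^\sigma e^{-\gamma V}F(\sigma,\gamma),
\end{equation}
so that $N(x,V)\le R(x,V)$ is Rankin's bound.

\subsection{Main Results}

Our first result needs no hypothesis beyond those of~\eqref{eq:LRS}.

\begin{theorem}\label{thm:class}
Let $\{a_n\}\in\AST$ and $V=v\log_2x$, and let $x\to\infty$.
\begin{itemize}
\item[(i)] Uniformly for $v$ in a compact subset of $(-1/2,1/4)$, or of $(-1/2,\infty)$ if the sequence is tame, we have $N^\pm(x,V)\sim\frac12N(x,V)$ and
$$
N(x,V)\sim\frac{(h(\gamma_v)/e)^{h(\gamma_v)}}{\gamma_v\Gamma(h(\gamma_v))\sqrt{2\pi h''(\gamma_v)}}\cdot
\frac{R(x,V)}{\log x\sqrt{\log_2x}}=\frac{x}{(\log x)^{I(v)+o(1)}}.
$$
\item[(ii)] For fixed $v\ge1/4$ we have $N(x,V)\le x(\log x)^{-2v+o(1)}$, and equality holds for some member of $\AST$.
\end{itemize}
\end{theorem}

Since $I(v)>2v$ for $v>1/4$, the endpoint $1/4$ in~(i) cannot be increased.

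For newform sequences we can go much further, and we first locate the largest relevant threshold. Murty~\cite{Mu} proved that $M(x)=\Omega(\log x/\log_2x)$, and the Sato--Tate law readily gives $M(x)\sim\log2\cdot\log x/\log_2x$.

\begin{theorem}\label{thm:max}
For every newform sequence,
$$
M(x)=\frac{\log2\cdot\log x}{\log_2x+\frac32\log_3x+C+o(1)},\qquad
C=\frac12\log\frac{\pi}{(\log4)^3}-1=-0.917\ldots.
$$
\end{theorem}

For the divisor function the denominator is $\log_2x-1+o(1)$, by the work of Ramanujan~\cite{Ram}, whose superior highly composite numbers we imitate. Our principal result is the following.

\begin{theorem}\label{thm:unif}
Let $\{a_n\}$ be a newform sequence, fix $0<\varepsilon<1$, and let $\psi(x)\to\infty$ arbitrarily slowly. Suppose that
\begin{equation}\label{eq:range}
-\tfrac12\log_2x+\psi(x)\sqrt{\log_2x}\le V\le\left(1-(\log_2x)^{-2+\varepsilon}\right)M(x).
\end{equation}
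For large $x$ the infimum in~\eqref{eq:R} is attained at a unique point $(\sigma,\gamma)$. Let $\Delta$ be the Hessian determinant of $\log F$ there, and let $h=h(\gamma)$. Then, uniformly in the range~\eqref{eq:range}, we have $N^\pm(x,V)\sim\frac12N(x,V)$ and
\begin{equation}\label{eq:main}
N(x,V)\sim\frac{\sqrt{2\pi/h}\,(h/e)^h}{\Gamma(h)}\cdot
\frac{x^\sigma e^{-\gamma V}F(\sigma,\gamma)}{2\pi\sigma\gamma\sqrt\Delta}.
\end{equation}
\end{theorem}

The range~\eqref{eq:range} begins exactly where the central limit theorem ceases to give an asymptotic formula. For thresholds that are powers of $\log x$ the main term can be made explicit.

\begin{cor}\label{cor:explicit}
If in Theorem~\ref{thm:unif} the ratio $v=V/\log_2x$ is bounded, then
$$
N(x,V)\sim\frac{G(\gamma_v)}{\gamma_v\Gamma(h(\gamma_v))\sqrt{2\pi h''(\gamma_v)}}\cdot
\frac{x}{(\log x)^{I(v)}\sqrt{\log_2x}},
$$
where
$$
G(\gamma)=\prod_p\left(1-\frac1p\right)^{h(\gamma)}\sum_{k\ge0}\frac{|a_{p^k}|^\gamma}{p^k}>0.
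$$
\end{cor}

The example in the abstract is the case $v=0$, for which $I(0)=1-\min h=0.155\ldots$.

The closest earlier results concern other arithmetic functions. Formulas of the shape of Corollary~\ref{cor:explicit} are known for the divisor function and its relatives~\cite{BNPT}. Radziwi\l\l~\cite[Theorem~2.8]{Rad} proved one for positive strongly additive functions whose values at primes approach a limit law with error $O((\log x)^{-A})$ for every $A$. Our $\log|a_p|$ is unbounded below, and no such rate is available for it. Formula~\eqref{eq:main} is modelled on the two-dimensional saddle point formula of Hildebrand and Tenenbaum~\cite{HiTe} for the number of integers with $k\ll\log x/(\log_2x)^2$ prime factors. We also use Cram\'er's change of measure, smoothing in the manner of Stone's local limit theorem~\cite{St}, and Wirsing's passage from logarithmic to ordinary means~\cite{Wi}.

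\section{Preparations}

\subsection{Preliminaries on arithmetic functions}

Put $\gamma^*=\infty$ for tame sequences and $\gamma^*=2$ otherwise. For fixed $0<\gamma'<\gamma^*$, summing a geometric series gives, with some $c>0$,
\begin{equation}\label{eq:pp}
\sum_{k\ge2}k^3\left(1+|a_{p^k}|^{\gamma'}\right)p^{-k}\ll p^{-1-c}.
\end{equation}
By~\cite[Theorem~01]{HaTe}, a multiplicative function $g\ge0$ with $g(p)\ll1$ and $\sum_p\sum_{k\ge2}g(p^k)p^{-k}\log p^k\ll1$ satisfies
\begin{equation}\label{eq:HT}
\sum_{n\le z}g(n)\ll\frac{z}{\log2z}\sum_{n\le z}\frac{g(n)}{n}\qquad(z\ge1).
\end{equation}
This applies to $g(n)=|a_n|^\gamma$, uniformly for $0<\gamma\le\gamma'$.

For an interval $\cJ\subseteq[0,\pi]$ let $\pi_\cJ(z)=\#\{p\le z:\vartheta_p\in\cJ\}$, and let $D(z)=\sup_\cJ|\pi_\cJ(z)/\pi(z)-\mu(\cJ)|$. As $\mu$ has no atoms, $D(z)\to0$ for each member of $\AST$. For newform sequences, \cite[Theorem~1.1]{Th} gives
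\begin{equation}\label{eq:Th}
D(z)\ll(\log z)^{-1/3}.
\end{equation}

\subsection{A probabilistic model}

Given $\sigma>1$ and $0<\gamma<\gamma^*$, choose an integer $n$ at random with probability $|a_n|^\gamma n^{-\sigma}/F(\sigma,\gamma)$. The exponents $\nu_p$ in $n=\prod p^{\nu_p}$ are independent, and $\nu_p=k$ with probability $|a_{p^k}|^\gamma p^{-k\sigma}/F_p$, where $F_p\ge1$ is the Euler factor of $F$. Write
$$
X=\log n=\sum_pX_p,\qquad Y=\log|a_n|=\sum_pY_p,
$$
with $X_p=\nu_p\log p$ and $Y_p=\log|a_{p^{\nu_p}}|$. The function
$$
\Psi(\sigma,\gamma)=\sigma\log x-\gamma V+\log F(\sigma,\gamma)
$$
is convex (we allow the value $+\infty$ when $\gamma\ge\gamma^*$), and $\log R=\inf\Psi$. Its gradient is $(\log x-\E X,\ \E Y-V)$, and its Hessian is the covariance matrix of $(-X,Y)$.

Let
$$
\phi(t,u)=\E\,e^{it(X-\E X)+iu(Y-\E Y)},
$$
and define $\phi^*(t,u)$ in the same way with the extra factor $\sgn a_n$ in the expectation. Expanding each independent factor to second order gives Lyapunov's estimate:
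\begin{equation}\label{eq:Lyap}
\phi(t,u)\sim e^{-\Var(tX+uY)/2}\quad\text{whenever}\quad\sum_p\E|tX_p+uY_p|^3\to0.
\end{equation}
If $\xi'$ is an independent copy of $\xi$, then $|\E e^{i\xi}|^2=1-\E(1-\cos(\xi-\xi'))$. Apply this to each factor and retain only the exponents $0$ and $1$. For any set $\cP$ of primes on which $F_p\ll1$ we obtain
\begin{equation}\label{eq:decay}
-\log|\phi(t,u)|\gg\sum_{p\in\cP}\frac{|a_p|^\gamma}{p^\sigma}(1-\cos\ell_p),\qquad
\ell_p=t\log p+u\log|a_p|.
\end{equation}
The same holds for $\phi^*$, with $\sgn(a_p)\cos\ell_p$ in place of $\cos\ell_p$.

Put $w(z)=e^{-z}$ for $z>0$ and $w(z)=0$ for $z<0$. We take $w(0)$ to be $0$ or $1$ as convenient. The next lemma follows from the construction of Graham and Vaaler~\cite{GV}.

\begin{lemma}\label{lem:GV}
For every $\eta>0$ there are continuous integrable functions $w_-\le w\le w_+$ with $\int(w_+-w_-)\le\eta$ whose Fourier transforms $\widehat w_\pm(\xi)=\int w_\pm(z)e^{-i\xi z}dz$ have compact support.
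\end{lemma}

\subsection{Primes in small boxes}

In the rest of this section $\{a_n\}$ is a newform sequence. We need to count primes whose angles are within $(\log p)^{-1/2}$ of $0$ or $\pi$, and closer still. For this we require a somewhat wider zero-free region than the one in~\cite{Th}, and we include a proof.

Let $U_m(\vartheta)=\sin((m+1)\vartheta)/\sin\vartheta$, let $L_m(s)=L(s,\mathrm{Sym}^mf)$, and put
$$
\cL_m(t)=(m+1)\log\big((m+2)(|t|+2)\big).
$$
By~\cite{NT}, for $m\ge1$ the function $L_m$ belongs to a cuspidal automorphic representation of $\mathrm{GL}_{m+1}$. Its local roots have modulus at most $1$, its archimedean shifts are nonnegative, and the logarithm of its analytic conductor at height $t$ is $O(\cL_m(t))$; see~\cite[Section~6]{Th}. Hence by~\cite[Proposition~5.7]{IK}, for $m\ge0$, $3/4\le\Re s\le2$ and $t=\Im s$,
\begin{equation}\label{eq:pf}
-\frac{L_m'}{L_m}(s)=\frac{\mathbf{1}_{m=0}}{s-1}-\sum_{|\rho-s|<1}\frac1{s-\rho}+O(\cL_m(t)),
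\end{equation}
where the sum runs over $O(\cL_m(t))$ nontrivial zeros. For $\Re s>1$ the left side equals $\sum_pU_m(\vartheta_p)p^{-s}\log p+O(m+1)$.

\begin{lemma}\label{lem:zero}
Every zero $\beta+it$ of $L_m$ satisfies $1-\beta\gg1/\cL_m(t)$.
\end{lemma}

\begin{proof}
For $m\le2$ this is the classical region, as constants may depend on $f$. Let $m\ge3$ and $\beta>3/4$. Truncating the binomial series of $1/\sin\vartheta$, put
$$
g(\vartheta)=\frac{11}{10}\sum_{0\le k<3(m+1)^2}4^{-k}\binom{2k}{k}\cos^{2k}\vartheta\le\frac{11}{10\sin\vartheta}.
$$
The coefficients decrease, so the omitted tail is at most $(\cos\vartheta)^{6(m+1)^2}$ times the full series. This factor is at most $e^{-3}$ when $\sin\vartheta\ge1/(m+1)$, and then $g(\vartheta)\ge1/\sin\vartheta$. For the other $\vartheta$, monotonicity gives $g(\vartheta)\ge m+1$. Thus $g\ge|U_m|$ everywhere.

We multiply by $4\cos^2\vartheta=1+U_2(\vartheta)$, a factor suggested by the treatment of exceptional zeros in~\cite{HR,Th}. From $2\cos\vartheta\,U_j=U_{j-1}+U_{j+1}$ we get
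$$
4\cos^2\vartheta\,U_m=U_{m-2}+2U_m+U_{m+2},\qquad
4\cos^2\vartheta\,g=\sum_{j\le6(m+1)^2}c_jU_j,
$$
with $c_j\ge0$. Moreover,
$$
c_0\le\frac{11}{10}\int_0^\pi\frac{4\cos^2\vartheta}{\sin\vartheta}\,d\mu=\frac{11}{10}\cdot\frac{16}{3\pi}<1.9,\qquad
\sum_j(j+1)c_j=4g(0)\ll m.
$$
For $1<\alpha\le3/2$ we apply~\eqref{eq:pf} and discard all zeros but one by positivity. With a constant $A\ge1$ this gives
\begin{align*}
0&\le\sum_p\frac{\log p}{p^\alpha}\,4\cos^2\vartheta_p\,\big(g(\vartheta_p)+U_m(\vartheta_p)\cos(t\log p)\big)\\
&\le\frac{1.9}{\alpha-1}-\frac2{\alpha-\beta}+A\cL_m(t).
\end{align*}
The choice $\alpha=1+1/(20A\cL_m(t))$ yields $1-\beta\ge(\alpha-1)/39$.
\end{proof}

\begin{lemma}\label{lem:box}
Fix $0<\varepsilon<1$. As $y\to\infty$, uniformly for intervals $\cI\subseteq[y,y+1]$ and $\cJ\subseteq[0,\pi]$ of length at least $y^{-1+\varepsilon}$,
$$
\sum_{\log p\in\cI,\ \vartheta_p\in\cJ}\frac{\log p}{p}\sim|\cI|\,\mu(\cJ).
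$$
\end{lemma}

\begin{proof}
Let $W$ be smooth and supported in $[y-1,y+2]$, with $W^{(r)}\ll_ry^r$ for all $r\ge0$. For $3/4\le\Re s\le2$ and $t=\Im s$, integration by parts gives
$$
\widetilde W(s)=\int W(\xi)e^{(s-1)\xi}d\xi\ll_re^{(\Re s-1)y}\min(1,y/|t|)^r.
$$
Let $m\le y^{1-\varepsilon/2}$. Move the integral of $-\widetilde WL_m'/L_m$ from $\Re s=2$ to the curve $\Re s=1-c/\cL_m(t)$, with $c>0$ small. On this curve $L_m'/L_m\ll\cL_m(t)^2$, by~\eqref{eq:pf} and Lemma~\ref{lem:zero}. For $|t|\le y^2$ we have $e^{(\Re s-1)y}\ll\exp(-y^{\varepsilon/3})$, and for $|t|>y^2$ we take $r$ large. Higher prime powers contribute $O(ye^{-y/3})$. So Mellin inversion gives, for any fixed $A$,
$$
\sum_pU_m(\vartheta_p)W(\log p)\frac{\log p}p=\mathbf{1}_{m=0}\int W+O(y^{-A}).
$$
Now let $g$ be smooth, even and $2\pi$-periodic, with $g^{(r)}\ll_ry^{(1-\varepsilon)r}$ for all $r\ge0$. Its coefficients in the orthonormal basis $\{U_m\}$ are $O_r((y^{1-\varepsilon}/(m+1))^r)$, so the terms $m>y^{1-\varepsilon/2}$ are negligible. Therefore
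$$
\sum_pg(\vartheta_p)W(\log p)\frac{\log p}p=\int g\,d\mu\int W+O(y^{-A}).
$$
Take for $W$ and $g$ nonnegative majorants or minorants of the two indicator functions, smoothed over lengths $\eta|\cI|$ and $\eta|\cJ|$ with $\eta>0$ fixed. Within distance $|\cJ|$ of $\cJ$ we have $\sin^2\vartheta\ll\mu(\cJ)/|\cJ|$, so the main term is $(1+O(\eta))|\cI|\mu(\cJ)$. Since $|\cI|\mu(\cJ)\gg y^{-4}$ and $\eta$ is arbitrary, the lemma follows.
\end{proof}

Summing over short intervals $\cI$ covering $[\frac12\log z,\log z]$, we deduce that
\begin{equation}\label{eq:piJ}
\pi_\cJ(z)\sim\mu(\cJ)\frac z{\log z}\qquad\text{uniformly for }|\cJ|\ge(\log z)^{-2/3}.
\end{equation}

\subsection{Primes with large coefficients}

For $\kappa>0$ put
\begin{equation}\label{eq:kappa}
P=2^\kappa,\quad H=\frac{h(\kappa)}{\log P},\quad r_p=\frac{|a_p|^\kappa}p,\quad Q(z)=\#\{p:r_p\ge1/z\}.
\end{equation}
We have $k+1\le2^k$ and $\kappa\log(k+1)\le\kappa\sqrt k\le3\kappa^2+k/3$. Hence
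\begin{equation}\label{eq:powers}
\frac{|a_{p^k}|^\kappa}{p^k}\le\min\left\{(P/p)^k,\ e^{3\kappa^2}2^{-k/2}\right\}.
\end{equation}
For $k\ge2$ we may replace $P$ here by $P^{0.8}$, because $k+1\le2^{0.8k}$.

\begin{lemma}\label{lem:Q}
As $\kappa\to\infty$ we have
\begin{itemize}
\item[(i)] $Q(z)\sim zH$ for each fixed $z>0$;
\item[(ii)] $\log\max_{n\ge1}(|a_n|^\kappa/n)\sim\sum_{r_p>1}\log r_p\sim H$;
\item[(iii)] $\log F(2,2\kappa)\ll H$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $Q(z)$ counts the primes $p\le zP|\cos\vartheta_p|^\kappa$. Fix a small $\eta>0$ and cut $[0,\pi]$ into equal intervals $\cJ$ of length about $\eta\kappa^{-1/2}$. If $c_\cJ^-$ and $c_\cJ^+$ are the extreme values of $|\cos\vartheta|^\kappa$ on $\cJ$, then $\cJ$ contributes between $\pi_\cJ(zPc_\cJ^-)$ and $\pi_\cJ(zPc_\cJ^+)$. We use~\eqref{eq:piJ} when the argument exceeds $P^{1/2}$, and the trivial bound otherwise.

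Since $\cos\vartheta\le e^{-\vartheta^2/2}$ on $[0,\pi/2]$, we have $\sum_\cJ\mu(\cJ)c_\cJ^+\ll\kappa^{-3/2}$. With~\eqref{eq:h} this gives
\begin{equation}\label{eq:Qup}
Q(z)\ll zH+P^{0.9}\qquad\text{uniformly for }z>0.
\end{equation}
Now fix $z$. By the same estimate, the intervals farther than $(\eta\kappa)^{-1/2}$ from $\{0,\pi\}$ contribute $O(\eta H)$ to $Q(z)$ and $O(\eta h(\kappa))$ to $h(\kappa)$. On the other intervals $c_\cJ^+/c_\cJ^-=1+O(\eta^{1/2})$ and $\log(zPc_\cJ^\pm)\sim\log P$. Letting $\eta\to0$ proves~(i).

By~\eqref{eq:powers}, each $p\le P^{0.9}$ contributes $O(\kappa^2)$ to the expressions in~(ii) and~(iii), which is $o(H)$ in total. For $p>P^{0.9}$ and $k\ge2$ the terms $|a_{p^k}|^\kappa/p^k$ are less than $1$, and their total is $O(P^{0.7})$. It therefore suffices to consider
$$
\sum_{r_p>1}\log r_p=\int_{1/P}^1Q(z)\frac{dz}z,\qquad
\sum_p\log(1+r_p^2)=\int_{1/P}^\infty\frac{2Q(z)\,dz}{z(1+z^2)}.
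$$
By~(i) and~\eqref{eq:Qup}, the first is $(1+o(1))H$ and the second is $O(H)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:class}}\label{sec:bounded}

\subsection{The saddle point}

Write $L=\log_2x$ and $V=vL$. To obtain uniformity it suffices to argue along sequences $x\to\infty$ on which $\gamma_v$ tends to a limit $\gamma_0<\gamma^*$. We prove the conclusions of Theorem~\ref{thm:class}~(i) in two cases, the second being needed for Theorem~\ref{thm:unif}:
\begin{itemize}
\item[(a)] $\gamma_0>0$;
\item[(b)] $\gamma_0=0$, $\gamma_v^2L\to\infty$, and $\{a_n\}$ is a newform sequence.
\end{itemize}
Put $h_0=h(\gamma_0)$ and $\sigma_\lambda=1+\lambda/\log x$.

\begin{lemma}\label{lem:mom1}
Let $\lambda$ lie in a compact subset of $(0,\infty)$, and let $|\gamma/\gamma_v-1|$ be at most a sufficiently small constant. In the model with parameters $(\sigma_\lambda,\gamma)$ we have, uniformly, $\log F\sim h(\gamma)L$ and
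\begin{gather*}
\E X\sim h(\gamma)\frac{\log x}\lambda,\qquad\Var X\sim h(\gamma)\frac{(\log x)^2}{\lambda^2},\qquad\Cov(X,Y)\ll\log x,\\
\E Y=(h'(\gamma)+o(\gamma))L,\qquad\Var Y\sim h''(\gamma)L,\qquad\sum_p\E|Y_p|^3=o(L^{3/2}).
\end{gather*}
\end{lemma}

\begin{proof}
For $0\le r\le3$ and $0\le j\le2$ let $g_r(a)=|a|^\gamma(\log|a|)^r$, with $g_r(0)=0$, and
$$
S_{j,r}=\sum_pg_r(a_p)(\log p)^jp^{-\sigma_\lambda}.
$$
We have $g_r(a)\ll\gamma^{-r}(1+|a|^{\gamma'})$ for a fixed $\gamma'<\gamma^*$. So~\eqref{eq:pp} gives $F_p=1+O(1/p)$, $\log F=S_{0,0}+O(1)$ and
$$
\sum_p\E X_p^jY_p^r=S_{j,r}+O(\gamma^{-r})\qquad(j+r\ge1).
$$
It also gives $\E X_p\ll(\log p)/p$ and $\E|Y_p|\ll1/(\gamma p)$. Thus centring the second moments changes their sums by only $O(\gamma^{-r})$.

The total variation of $g_r$ on $[-2,2]$ is $O(\gamma^{-r})$, whence
$$
\sum_{p\le z}g_r(a_p)=\big(h^{(r)}(\gamma)+O(\gamma^{-r}D(z))\big)\pi(z).
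$$
By partial summation, $S_{0,r}-h^{(r)}(\gamma)L$ is $o(L)$ in case~(a). In case~(b) it is $O(\gamma^{-r})$, by~\eqref{eq:Th}. In both cases $S_{j,r}=(h^{(r)}(\gamma)+o(1))(\lambda^{-1}\log x)^j$ for $j=1,2$. The same argument with $|g_3|$ bounds the sum of third moments by $O(L+\gamma^{-3})$. All the claims now follow from $\gamma^{-2}=o(L)$.
\end{proof}

By Lemma~\ref{lem:mom1}, the partial derivatives of $\Psi$ at $(\sigma_\lambda,\gamma)$ are
$$
\left(1-\frac{h(\gamma)}\lambda+o(1)\right)\log x\qquad\text{and}\qquad\big(h'(\gamma)-h'(\gamma_v)+o(\gamma)\big)L.
$$
Fix a small $\eta>0$. For large $x$, the outward derivative of $\Psi$ is positive on each side of the rectangle $|\lambda-h_0|\le\eta$, $|\gamma/\gamma_v-1|\le\eta^2$. So $\Psi$ has a local minimum inside it. The Hessian there is positive definite, and by convexity this is the unique global minimum. From now on $(\sigma,\gamma)$ denotes this point. As $\eta$ is arbitrary,
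\begin{equation}\label{eq:saddle}
(\sigma-1)\log x\to h_0,\qquad\gamma\sim\gamma_v,\qquad\Delta\sim\frac{h''(\gamma_0)}{h_0}L(\log x)^2.
\end{equation}
We put
\begin{equation}\label{eq:BT}
B=e^{-\gamma V}F(\sigma,\gamma)\sim\frac{R(x,V)}{e^{h_0}x},\qquad
T=\frac{h_0^{h_0}B}{\gamma\sqrt{2\pi h''(\gamma_0)L}}.
\end{equation}
Lemma~\ref{lem:mom1} shows that $B=(\log x)^{1-I(v)+o(1)}$.

\subsection{Logarithmic means}

\begin{lemma}\label{lem:log}
For fixed $\alpha>0$ and $b\in\mathbb{R}$,
$$
\sum_{\substack{m\le x^\alpha\\ |a_m|>e^{V+b}}}\frac1m\sim\frac{e^{-\gamma_0b}\alpha^{h_0}}{\Gamma(h_0+1)}\,T.
$$
\end{lemma}

\begin{proof}
Fix $\lambda>0$ and use the model with parameters $(\sigma_\lambda,\gamma)$. The derivatives of $\log F$ and $\E Y$ in the first parameter are $-\E X$ and $-\Cov(X,Y)$. Integrating them from the saddle point, we find
$$
F(\sigma_\lambda,\gamma)\sim(h_0/\lambda)^{h_0}F(\sigma,\gamma),\qquad\E Y=V+O(1).
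$$
With $Z=\gamma(Y-V-b)$ and $w_\pm$ from Lemma~\ref{lem:GV},
$$
\E w_\pm(Z)=\frac1{2\pi\gamma}\int\widehat w_\pm(u/\gamma)\,e^{iu(\E Y-V-b)}\phi(0,u)\,du.
$$
Here $u$ is bounded. Apply~\eqref{eq:decay} to the primes with $c\le\log|a_p|\le2c$, where $c>0$ is small and fixed. They have positive density, so $-\log|\phi(0,u)|\gg Lu^2$. Substitute $u=\xi/\sqrt L$ and recall that $\gamma\sqrt L\to\infty$. By~\eqref{eq:Lyap}, Lemma~\ref{lem:mom1} and dominated convergence,
$$
\gamma\sqrt{2\pi h''(\gamma_0)L}\ \E w_\pm(Z)\to\int w_\pm.
$$
Letting $\eta\to0$ in Lemma~\ref{lem:GV}, we get the same for $w$. Hence
$$
\sum_{|a_m|>e^{V+b}}m^{-1-\lambda/\log x}=F(\sigma_\lambda,\gamma)e^{-\gamma(V+b)}\E w(Z)\sim e^{-\gamma_0b}\lambda^{-h_0}T.
$$
The left side is the Laplace transform of the measure with masses $1/m$ at the points $\log m/\log x$, and $\lambda^{-h_0}$ is that of $d\alpha^{h_0}/\Gamma(h_0+1)$. For positive measures on $[0,\infty)$, convergence of the transforms for all $\lambda>0$ implies convergence of the distribution functions at continuity points of the limit~\cite[Section~XIII.1, Theorem~2a]{Fe}. This proves the lemma.
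\end{proof}

\subsection{Concluding the proof}

By~\eqref{eq:HT}, $e^{-\gamma V}\sum_{n\le z}|a_n|^\gamma\ll Bz/\log2z$ for $1\le z\le x$. It follows that
$$
e^{-\gamma V}\sum_{n\le x}|a_n|^\gamma\log\frac xn\ll\frac{Bx}{\log x},\qquad
e^{-\gamma V}\sum_{n\le x/q}|a_n|^\gamma\ll\frac{Bx}{\log x}\cdot\frac{\log q}q
$$
for $2\le q\le x$. Sum the identity $\log x=\log(x/n)+\sum_{p^k\|n}\log p^k$ over the integers counted by $N^\pm(x,V)$. We claim that this gives
\begin{equation}\label{eq:Wir}
N^\pm(x,V)\log x=\sum_{m\le x}\ \sum_{\substack{p\le x/m\\ \pm a_ma_p>e^V}}\log p+O\left(\frac{Bx}{\log x}\right).
\end{equation}
Indeed, the indicator of $|a|>e^V$ is at most $|a|^\gamma e^{-\gamma V}$. The first bound above handles $\log(x/n)$. The second bound and~\eqref{eq:pp} handle the terms with $k\ge2$ (take $q=p^k$). They also handle the pairs with $p^k\|m$, $k\ge1$, which we have added on the right (take $q=p^{k+1}$). The error term is $o(xT)$, since $T\gg B/\sqrt L$.

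The inner sum in~\eqref{eq:Wir} is $O(x/m)$, and it vanishes unless $|a_m|>e^V/2$. So for fixed small $\eta>0$ the terms $m>x^{1-\eta}$ contribute $O(\eta xT)$, by Lemma~\ref{lem:log}. For $m\le x^{1-\eta}$, the Sato--Tate law and the symmetry of $\mu$ show that the inner sum is, uniformly,
$$
\frac x{2m}\Big(\mu\{\vartheta:|2a_m\cos\vartheta|>e^V\}+o(1)\Big).
$$
We sum this over $|a_m|>e^V/2$ and let $\eta\to0$, obtaining
$$
2N^\pm(x,V)\log x=x\int_0^\pi\sum_{\substack{m\le x\\ |2a_m\cos\vartheta|>e^V}}\frac1m\,d\mu+o(xT).
$$
The integrand is $O(T)$ uniformly. By Lemma~\ref{lem:log} with $b=-\log|2\cos\vartheta|$ and dominated convergence, the integral is asymptotic to $Th_0/\Gamma(h_0+1)=T/\Gamma(h_0)$. In view of~\eqref{eq:BT}, this proves~(i).

For~(ii), the estimate~\eqref{eq:HT} and Lemma~\ref{lem:mom1} give $N(x,V)\le x(\log x)^{h(\beta)-1-\beta v+o(1)}$ for each fixed $0<\beta<2$, and we let $\beta\to2$.

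To show sharpness, let $b_m=\tau(m)/m^{11/2}$ for odd squarefree $m$, and $b_m=0$ otherwise. For odd $m$ put $a_m=b_m$ and $a_{2^km}=2^{k/2-1}b_m$ $(k\ge1)$. Both sequences lie in $\AST$. Fix $0<v'<1/4$, and take the least $k$ with $2^{k/2-1}\ge(\log x)^{v-v'}$. Counting by~(i) the $m\le x/2^k$ with $|b_m|>(\log x)^{v'}$, we get
$$
N(x,V)\ge x(\log x)^{-2(v-v')-I(v')+o(1)}.
$$
Now let $v'\to1/4$ and use $I(1/4)=1/2$.\qed

\section{Proof of Theorem~\ref{thm:max}}

List the primes with $|a_p|>1$ in nondecreasing order of $\log p/\log|a_p|$. Let $n$ be the product of the longest initial segment whose product is at most $x$, and let $q$ be the next prime. Put $\kappa=\log q/\log|a_q|$, which tends to infinity with $x$, and use the notation~\eqref{eq:kappa}.

Every prime with $r_p>1$ divides $n$. Every $p\mid nq$ has $r_p\ge1$, and so $p\le P$. Hence $\log n=\log x+O(\kappa)$, and by Lemma~\ref{lem:Q}~(i) the integer $n$ has $(1+o(1))H$ prime factors. As $H=P^{1-o(1)}$, almost all of them have $\log p\sim\log P$. Therefore
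\begin{equation}\label{eq:hx}
\log x\sim H\log P=h(\kappa).
\end{equation}
By Lemma~\ref{lem:Q}~(ii),
$$
\kappa\log|a_n|=\log n+\sum_{r_p>1}\log r_p=\log x+(1+o(1))H,
$$
while $\kappa\log|a_m|\le\log x+(1+o(1))H$ for all $m\le x$. Thus
$$
M(x)=\frac{\log x}\kappa\left(1+\frac{1+o(1)}{\log P}\right)=\frac{\log2\cdot\log x}{\log P-1+o(1)}.
$$
Finally, \eqref{eq:h} and~\eqref{eq:hx} give $\kappa\sim\log_2x/\log2$ and
$$
\log P=\log_2x+\frac32\log_3x+\frac12\log\frac\pi{8(\log2)^3}+o(1),
$$
which completes the proof.\qed

\section{Proof of Theorem~\ref{thm:unif}}

\subsection{Small thresholds and Corollary~\ref{cor:explicit}}

It suffices to argue along sequences on which $v=V/\log_2x$ has a limit in $[-1/2,\infty]$. Suppose first that the limit is finite. Then $\gamma_v\asymp v+1/2$, so~\eqref{eq:range} puts us in case~(a) or~(b) of Section~\ref{sec:bounded}. By~\eqref{eq:saddle}, the formula proved there is equivalent to~\eqref{eq:main}.

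To deduce Corollary~\ref{cor:explicit}, note that by~\eqref{eq:Th} the series $\sum_p(|a_p|^\gamma-h(\gamma))p^{-\sigma}$ converges uniformly for $\sigma\ge1$ and bounded $\gamma\ge0$. So $F(\sigma,\gamma)\zeta(\sigma)^{-h(\gamma)}$ extends to a positive continuous function on $\sigma\ge1$, $\gamma\ge0$, equal to $G(\gamma)$ at $\sigma=1$. If $\lambda\to h_0$ and $\gamma\sim\gamma_v$, we therefore have
$$
e^{\Psi(\sigma_\lambda,\gamma)}\sim(e/h_0)^{h_0}G(\gamma_v)\,x(\log x)^{h(\gamma)-\gamma v}.
$$
The exponent is least at $\gamma=\gamma_v$. Applying this both at $(\sigma_{h_0},\gamma_v)$ and at the saddle point, we get $R(x,V)\sim(e/h_0)^{h_0}G(\gamma_v)x(\log x)^{1-I(v)}$, and the corollary follows.

\emph{In the rest of this section we assume that $V/\log_2x\to\infty$.}

\subsection{The saddle point for large thresholds}

To a point $(\sigma,\gamma)$ we attach
$$
\kappa=\gamma/\sigma,\qquad\delta=\min\{\sigma-1,1/2\},\qquad\Lambda=\log(1/\delta),
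$$
together with the notation~\eqref{eq:kappa}.

\begin{lemma}\label{lem:mom2}
For $\sigma>1$, $\gamma\ge1$ and $r=1,2,3$,
$$
\sum_p\E X_p^r\ll P(1+\kappa)^9\delta^{-r},\qquad\sum_p\E|Y_p|^r\ll P(1+\kappa)^9\Lambda.
$$
\end{lemma}

\begin{proof}
The probability that $\nu_p=k$ is at most $\min\{1,|a_{p^k}|^\kappa p^{-k}\}^\sigma$. By~\eqref{eq:powers} we always have $\E\nu_p^r\ll(1+\kappa)^{2r}$, and we use this for $p\le eP$. For $j\ge1$ there are $O(Pe^j/j)$ primes in $(e^jP,e^{j+1}P]$. Each of them has $\E\nu_p^r\ll e^{-\sigma j}$ and $\log p\ll j(1+\kappa)$. Now
$$
\sum_{j\ge1}j^{r-1}e^{-\delta j}\ll\delta^{-r},\qquad\sum_{j\ge1}\frac{e^{-\delta j}}j\ll\Lambda.
$$
This deals with $X_p$, and with the positive values of $Y_p$, since $Y_p\le\nu_p$. The negative values contribute $O(\sum_pp^{-\sigma})=O(\Lambda)$, because $|a|^\gamma|\log|a||^r\ll1$ for $|a|\le1$.
\end{proof}

\begin{lemma}\label{lem:loc}
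For large $x$, the function $\Psi$ attains its infimum at a point with $\sigma>1$ and $\gamma>0$. At this point $\kappa\to\infty$ and $\sigma\ll\kappa^{1-\varepsilon}$.
\end{lemma}

\begin{proof}
Write $M=M(x)$. Keeping in $F$ only the term $n=1$, or only a term $n\le x$ with $|a_n|=e^M$, gives
\begin{equation}\label{eq:low}
\Psi(\sigma,\gamma)\ge\sigma\log x-\gamma V,\qquad\Psi(\sigma,\gamma)\ge\gamma(M-V).
\end{equation}
Also $F\ge\sum_{|a_p|\ge1}p^{-\sigma}$, which tends to infinity as $\sigma\to1$. So the sublevel sets of $\Psi$ in $\sigma>1$, $\gamma\ge0$ are compact, and a minimum point $(\sigma,\gamma)$ exists. For every fixed $A>0$,
$$
\log x-\gamma V\le\Psi(\sigma,\gamma)\le\Psi(1+1/\log x,A)=\log x-AV+O(\log_2x).
$$
Hence $\gamma\to\infty$. In particular the minimum is interior, so $\E X=\log x$ and $\E Y=V$. If $\sigma\le3$ there is nothing more to prove.

Let $\sigma>3$. Lemma~\ref{lem:mom2} gives $\log x\ll P(1+\kappa)^9$, so $\kappa\gg\log_2x$. A prime with $r_p\ge1$ divides $n$ with probability at least $1/2$. By Lemma~\ref{lem:Q}~(i) we get $\log x=\E X\gg\kappa H$, and so $H\ll M$ by Theorem~\ref{thm:max}. Next, \eqref{eq:low} and Lemma~\ref{lem:Q}~(iii) give
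$$
\sigma(\log x-\kappa V)\le\Psi(\sigma,\gamma)\le\Psi(2,2\kappa)=2(\log x-\kappa V)+O(H).
$$
As $\sigma>3$, it follows that $\log x-\kappa V\le O(H)$, and then that $\Psi(\sigma,\gamma)\le O(H)$. The second inequality in~\eqref{eq:low} and the range~\eqref{eq:range} now yield
$$
\sigma\kappa=\gamma\ll\frac M{M-V}\le(\log_2x)^{2-\varepsilon}\ll\kappa^{2-\varepsilon},
$$
as required.
\end{proof}

We work at this point from now on. The quantities $\sigma$, $\gamma$, $\kappa$ and $e^\sigma$ are all $P^{o(1)}$.

\subsection{Decay of the characteristic function}

\begin{lemma}\label{lem:cf}
Fix $K\ge1$. For large $x$, $|t|\le K\sigma$ and $|u|\le K\gamma$, we have
$$
|\phi(t,u)|\le\cE(t,u):=\exp\Big(-P^{0.9}\big(\Lambda u^2+\log(1+t^2/\delta^2)\big)\Big)
$$
and $|\phi^*(t,u)|\le\exp(-P^{0.9}\Lambda)$.
\end{lemma}

\begin{proof}
Let $\eta=1/(2K)$. For each integer $j\ge1$ consider the primes for which the point
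$$
\big(\sigma(\log(p/P)-j),\ \gamma\log(2/|a_p|)\big)
$$
lies in the square $[0,\eta]^2$. These sets of primes are disjoint. Their members satisfy $|a_p|^\gamma p^{-\sigma}\gg e^{-\sigma j}$, and $F_p\le2$ by~\eqref{eq:powers}.

Cut the square into nine equal cells. Prescribing a cell and the sign of $a_p$ amounts to conditions $\log p\in\cI$, $\vartheta_p\in\cJ$, where
$$
|\cI|\asymp\sigma^{-1}\gg\kappa^{-1+\varepsilon},\qquad|\cJ|\asymp\gamma^{-1/2}\gg\kappa^{-1+\varepsilon/2},\qquad\mu(\cJ)\asymp\gamma^{-3/2}.
$$
Apply Lemma~\ref{lem:box} with $y=\log P+j$ and with $\varepsilon/3$ in place of $\varepsilon$. For each cell and each sign we obtain, uniformly in $j$,
\begin{equation}\label{eq:cell}
\sum_{\log p\in\cI,\ \vartheta_p\in\cJ}\frac{|a_p|^\gamma}{p^\sigma}\gg
\frac{Pe^{j}e^{-\sigma j}}{(\log P+j)\sigma\gamma^{3/2}}\ge P^{1-o(1)}\frac{e^{-(\sigma-1)j}}j.
\end{equation}

The phase $\ell_p$ of~\eqref{eq:decay} is an affine function on the square, with oscillation $d=\eta(|t|/\sigma+|u|/\gamma)\le1$. There are two opposite corner cells such that every value on one differs from every value on the other by an amount in $[d/3,d]$. So on at least one of them the phase stays at distance at least $d/6$ from $2\pi\mathbb{Z}$. On that cell,
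$$
t^2+u^2\ll\gamma^2(1-\cos\ell_p).
$$
Since $|\ell_p-tj|\ll\gamma(|t|+|u|)$, on the same cell we also have
$$
1-\cos tj\le2(1-\cos\ell_p)+(\ell_p-tj)^2\ll\gamma^4(1-\cos\ell_p).
$$
From~\eqref{eq:decay} and~\eqref{eq:cell} we conclude that
$$
-\log|\phi(t,u)|\ge P^{1-o(1)}\sum_{j\ge1}\frac{e^{-(\sigma-1)j}}j\left(t^2+u^2+1-\cos tj\right).
$$
If $\sigma\ge3/2$, then $\delta=1/2$ and the term $j=1$ suffices. If $\sigma<3/2$, then $\delta=\sigma-1$ and the sum is at least
$$
\Lambda(t^2+u^2)+\frac12\log\left(1+\frac{\sin^2(t/2)}{\sinh^2(\delta/2)}\right)\gg\Lambda u^2+\log(1+t^2/\delta^2).
$$
In the last step we used the logarithm for $|t|\le1$ and the term $\Lambda t^2$ for $|t|>1$.

Finally, $\cos\ell_p$ varies by at most $1$ on the square. So for each $j$ one of the two signs of $a_p$ makes $1-\sgn(a_p)\cos\ell_p\ge1/2$ throughout. By~\eqref{eq:cell},
$$
-\log|\phi^*(t,u)|\ge P^{1-o(1)}\sum_{j\ge1}\frac{e^{-(\sigma-1)j}}j\ge P^{0.9}\Lambda,
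$$
which is the second claim.
\end{proof}

\subsection{Concluding the proof}

Let $q(t,u)=\Var(tX+uY)$, a quadratic form of determinant $\Delta$. Comparing second order terms at the origin in Lemma~\ref{lem:cf} gives
$$
q(t,u)\ge2P^{0.9}(\Lambda u^2+t^2/\delta^2).
$$
Thus $\Delta>0$, the minimum point of $\Psi$ is unique, and $e^{-q/2}\le\cE$ on $\mathbb{R}^2$. In the other direction, Lemma~\ref{lem:mom2} gives
\begin{equation}\label{eq:Delta}
\sqrt\Delta\le P^{1+o(1)}\Lambda^{1/2}\delta^{-1}.
\end{equation}
Let $\cM$ be the rectangle $|t|\le\delta P^{-0.4}$, $|u|\le\Lambda^{-1/2}P^{-0.4}$. On $\cM$, Lemma~\ref{lem:mom2} gives $\sum_p\E|tX_p+uY_p|^3\le P^{-0.2+o(1)}$, so $\phi\sim e^{-q/2}$ uniformly by~\eqref{eq:Lyap}. Outside $\cM$ we have $\Lambda u^2+\log(1+t^2/\delta^2)\ge P^{-0.8}/2$, whence
$$
\iint_{\mathbb{R}^2\setminus\cM}\cE\,dt\,du\ll\delta\Lambda^{-1/2}\exp(-P^{0.1}/3)=o(\Delta^{-1/2}).
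$$
In particular, the integral of $e^{-q/2}$ over $\cM$ is asymptotic to $2\pi\Delta^{-1/2}$.

Put $Z=(\sigma(\log x-X),\ \gamma(Y-V))$, which has mean zero. Let $W$ be a fixed continuous integrable function on $\mathbb{R}^2$ whose Fourier transform has compact support. Fourier inversion, Lemma~\ref{lem:cf} and the estimates above give
\begin{equation}\label{eq:EW}
\E W(Z)=\frac1{4\pi^2\sigma\gamma}\iint\widehat W\left(-\frac t\sigma,\frac u\gamma\right)\phi(t,u)\,dt\,du
=\frac{\iint W+o(1)}{2\pi\sigma\gamma\sqrt\Delta}.
\end{equation}
In the same way, the bound for $\phi^*$ and~\eqref{eq:Delta} give
\begin{equation}\label{eq:EWs}
\E\big(\sgn(a_n)W(Z)\big)\ll\exp(-P^{0.9}\Lambda)=o\left(\frac1{\sigma\gamma\sqrt\Delta}\right).
\end{equation}

Write $(w\otimes w)(z_1,z_2)=w(z_1)w(z_2)$. By the definition of the model,
$$
N=R\,\E(w\otimes w)(Z),\qquad N^+-N^-=R\,\E\big(\sgn(a_n)(w\otimes w)(Z)\big).
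$$
With $w_\pm$ from Lemma~\ref{lem:GV}, put
$$
W_+=w_+\otimes w_+,\qquad W_-=w_-\otimes w_++w_+\otimes w_--w_+\otimes w_+.
$$
Since $w_+\ge w\ge0$, we have $W_-\le w\otimes w\le W_+$. Also $\iint W_\pm=1+O(\eta)$. Applying~\eqref{eq:EW} to $W_\pm$ and letting $\eta\to0$, we get
$$
N(x,V)\sim\frac{R(x,V)}{2\pi\sigma\gamma\sqrt\Delta}.
$$
This is~\eqref{eq:main}, because $h(\gamma)\to\infty$ and so the first factor there tends to $1$ by Stirling's formula. Lastly, by~\eqref{eq:EW} and~\eqref{eq:EWs},
$$
|N^+-N^-|\le R\,\big|\E(\sgn(a_n)W_+(Z))\big|+R\,\E(W_+-W_-)(Z)\le(O(\eta)+o(1))N.
$$
Hence $N^\pm\sim N/2$, and the proof is complete.\qed

\section{Comments}

In the whole class $\AST$, the $o(1)$ in~\eqref{eq:LRS} cannot be replaced by any explicit function. To see this, let $a_n=\tau(n)/n^{11/2}$, and let $\eta(x)\le1$ decrease to $0$ with $\eta(x)\ge(\log_2x)^{-1/3}$ for large $x$. Define a multiplicative sequence by $b_p=\pm\max\{|a_p|,\eta(p)\}$, with $a_pb_p\ge0$, and $b_{p^k}=1$ for $k\ge2$. Then $\{b_n\}\in\AST$, and for $n\le x$,
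$$
\log|b_n|\ge\sum_{p\|n}\log\max\{|a_p|,\eta(x)\}.
$$
By~\eqref{eq:Th} and the Tur\'an--Kubilius inequality, the right side equals
$$
\left(-\frac12+\left(\frac2\pi+o(1)\right)\eta(x)\right)\log_2x
$$
for all but $o(x)$ of these $n$. So a rate of convergence, such as~\eqref{eq:Th}, is really needed to describe the thresholds at the lower end of~\eqref{eq:range}.

Two ranges are left open. The first consists of the $V$ with $M(x)-V<M(x)(\log_2x)^{-2+\varepsilon}$. The bound $\sigma\ll\kappa^{1-\varepsilon}$ is what keeps our boxes within reach of Lemma~\ref{lem:box}, and a substantial extension by this method would require equidistribution of the angles at scales finer than $1/\log p$.

The second is the lower tail $0<|a_n|<(\log x)^v$ with $v<-1/2$. It corresponds to $\gamma<0$, where a sparse set of primes with very small nonzero $a_p$ could dominate the Euler product. We prove nothing in that range.

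\end{document}
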